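\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\vio}[1]{\mathtt{False}(#1)}
\newcommand{\Refresh}{\mathsf{Refresh}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of the Sampling Lov\'asz Local Lemma for Large Domain Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

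\begin{abstract}
We give a short proof of a theorem of Wang and Yin: the solutions of a constraint satisfaction problem with atomic constraints can be approximately counted and sampled in polynomial time in the regime
\[
pD^{2+o_q(1)}\lesssim 1.
\]
The hypothesis is unchanged, including its constant, and the counting algorithm is deterministic. The proof rests on an involution that swaps the values of two solutions around a $2$-tree. This involution still preserves measure when one of the solutions is drawn, piece by piece, from any feasible point of a linear program for local marginals. Both algorithms follow from this fact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A constraint satisfaction problem (CSP) asks for values of a set of variables that satisfy a list of local constraints. Suppose that a uniformly random assignment violates each constraint with probability at most $p$, and that each constraint shares variables with at most $D$ others. The \emph{Lov\'asz local lemma}~\cite{EL75} guarantees a solution as soon as
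\[
\e p(D+1)\le 1,
\]
and the algorithm of Moser and Tardos~\cite{MT10} finds one.

A \emph{counting/sampling Lov\'asz local lemma} must also estimate the number of solutions and produce a nearly uniform one. These tasks are hard beyond $pD^2\lesssim 1$~\cite{BGGGS19,GGW22}, where $\lesssim$ ignores constants and lower-order factors. A line of work starting with Moitra~\cite{Moi19}, and including~\cite{GLLZ19,JPV21,HWY23}, gave algorithms up to $pD^5\lesssim 1$. For atomic constraints, Wang and Yin~\cite{WY24} obtained an exponent that tends to $2$ as the domains grow. In 2026, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} gave counting algorithms for arbitrary constraints under $4\e p(D+1)^2\le 1$. Samplers at the scale $pD^2\lesssim1$ were then given by Achlioptas~\cite{Ach26}, by Jain, Mizgerd and Pham~\cite{JMP26}, and in later versions of~\cite{LWYZZ26}.

This leaves two routes to the theorem of Wang and Yin. The original proof builds a recursive coupling of pinned formulas, encodes its recursion tree in a linear program, and analyzes the program through several auxiliary random processes. The recent proofs start from a signed inclusion--exclusion expansion over $2$-trees. For deterministic counting, the expansion is turned into a nonlinear recursion over subformulas, whose truncation errors are shown to contract. Sampling then needs a second construction to handle the signs: a flow with an absorbing walk in~\cite{Ach26}, a reversible Markov chain with an energy estimate in~\cite{JMP26}, or a recursive deletion and reinsertion of constraints in~\cite{LWYZZ26}. It is natural to ask:
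\begin{center}
\emph{Is there one elementary fact that gives both counting and sampling?}
\end{center}

\subsection{Our results}

We show that there is such a fact in the whole regime of~\cite{WY24}.

A CSP formula $\Phi=(V,\cQ,\cC)$ has a set $V$ of $n$ variables, an assignment space $\cQ=\prod_{v\in V}Q_v$ with finite domains of sizes $q_v=|Q_v|\ge2$, and a set $\cC$ of constraints. A constraint $c$ is a predicate on a set $\vbl(c)\subseteq V$ of variables. The formula is \emph{atomic} if every $c$ forbids exactly one assignment of $\vbl(c)$. Write $\cP$ for the uniform distribution on $\cQ$. We use the following parameters:
\begin{itemize}
\item the \emph{width} $k=\max_{c}|\vbl(c)|$;
\item the \emph{domain sizes} $q_{\min}=\min_v q_v$ and $q_{\max}=\max_v q_v$;
\item the \emph{dependency degree} $D=\max_c|\{c'\ne c:\vbl(c)\cap\vbl(c')\neq\emptyset\}|$;
\item the \emph{violation probability} $p=\max_c\cP[\neg c]$.
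\end{itemize}
Let $Z_\Phi$ be the number of solutions, and let $\mu_\Phi$ be the uniform distribution on them. The following condition and theorems are those of~\cite{WY24}.

\begin{condition}\label{cond:main}
The formula $\Phi$ is atomic, and
\begin{equation}\label{eq:condition}
(8\e)^3\, p\,(D+1)^{2+\zeta}\le 1,
\qquad\text{where}\qquad
\zeta=\frac{2\ln(2-1/q_{\min})}{\ln q_{\min}-\ln(2-1/q_{\min})}.
\end{equation}
\end{condition}

\begin{theorem}[counting LLL]\label{thm:counting}
Given $\Phi$ satisfying Condition~\ref{cond:main} and $\varepsilon\in(0,1)$, one can compute deterministically, in time $O\big((n/\varepsilon)^{\poly(k,D,\log q_{\max})}\big)$, a number $\hat Z$ with
\[
(1-\varepsilon)Z_\Phi\le \hat Z\le(1+\varepsilon)Z_\Phi .
\]
\end{theorem}

\begin{theorem}[sampling LLL]\label{thm:sampling}
Given $\Phi$ satisfying Condition~\ref{cond:main} and $\varepsilon\in(0,1)$, one can generate, in time $O\big((n/\varepsilon)^{\poly(k,D,\log q_{\max})}\big)$, a random assignment in $\cQ$ whose law $\hat\mu$ satisfies
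\[
\dtv(\hat\mu,\mu_\Phi)\le\varepsilon .
\]
\end{theorem}

Our contribution is the proof. The only result that it quotes without proof is that linear programs can be solved in polynomial time.

\begin{remark}[local lemma regime]
The exponent $2+\zeta$ is about $4.82$ for $q_{\min}=2$ and tends to $2$ as $q_{\min}\to\infty$. The regime of~\cite{LWYZZ26} is larger than Condition~\ref{cond:main}, and we do not reprove that stronger result.
\end{remark}

\begin{remark}[time complexity]
Both of our algorithms run in time $(n(D+1)/\varepsilon)^{O(k(D+1)^2\log q_{\max})}$. The algorithms of~\cite{LWYZZ26} are faster.
\end{remark}

\subsection{Technique overview}

As in~\cite{WY24}, we insert the constraints one at a time. Let $c_0$ be the new constraint, and let $\mu$ be uniform on the solutions of the old ones. We must estimate the probability of $c_0$ under $\mu$, and turn a sample from $\mu$ into a sample from $\mu(\cdot\mid c_0)$. The argument has two steps.

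\subsubsection{Swapping two solutions}
Two solutions $x,y$ \emph{threaten} a constraint if some mixture of their values violates it. Grow a region around $c_0$ until no constraint on its boundary is threatened, and swap the values of $x$ and $y$ inside the region. Both results are solutions. The swap does not change which constraints are threatened, so it does not change the region. It is therefore an involution. A large region contains a large $2$-tree of threatened constraints, which is unlikely.

\subsubsection{Replacing one solution by a linear program}
The swap reads $y$ only near $c_0$. It uses three properties of the local marginals of $y$: they are consistent, they are uniform given the boundary values, and they obey the upper bound of the local lemma. All three properties are linear, so a linear program finds a family $\nu$ of local distributions that has them. This family need not come from any global distribution.

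Now take $x\sim\mu$, and reveal $y$ according to $\nu$ as the region grows. After the swap, $x$ still has law $\mu$, up to the small probability of a large region. But its values on $\vbl(c_0)$ are now those drawn from $\nu$. Hence $\nu$ gives $c_0$ nearly the correct probability, which solves the counting problem. If we draw those values conditioned on $c_0$, the same procedure solves the sampling problem. No pinned formulas, signed sums, error recursions or convergence estimates for Markov chains are needed.

\subsubsection{Sources of the ideas}
The constraint-wise reduction, the event that we call a threat, and the estimate of its probability are due to Wang and Yin~\cite{WY24}. They use this event, for two independent solutions, to analyze their coupling. We use it to define the swap. Swapping two independent samples on a cluster goes back to van den Berg's uniqueness criterion for Gibbs measures~\cite{vdB93}. The $2$-trees are due to Alon~\cite{Alo91}. Growing them greedily, and separating their first neighborhood from the rest by their second neighborhood, also occurs in~\cite{LWYZZ26,Ach26,JMP26}; the signed identity of~\cite{Ach26} likewise concerns a pair of assignments.

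Moitra~\cite{Moi19} brought linear programming to this subject, with unknowns that describe a coupling. Our unknowns are local marginals in the style of Sherali and Adams~\cite{SA90}, subject to the Dobrushin--Lanford--Ruelle equations. Such programs have been studied for spin systems~\cite{CS23,FF25}. What we add is the swap between a true solution and a feasible point of such a program, and its use as a sampler.

\section{Preliminaries and notations}

\subsection{Atomic CSP formulas}
We write $\vio{c}$ for the assignment of $\vbl(c)$ that $c$ forbids. For $S\subseteq\cC$ and $\Lambda\subseteq V$, put $\vbl(S)=\bigcup_{c\in S}\vbl(c)$ and $\cQ_\Lambda=\prod_{v\in\Lambda}Q_v$. A constraint, or a set of constraints, also stands for the event that it is satisfied. We put $\mu_S=\cP[\,\cdot\mid S]$.

We assume $n\ge2$ and $m=|\cC|\ge1$, since the other cases are trivial. Under Condition~\ref{cond:main} we have $p<1$, so every constraint contains a variable. A variable occurs in at most $D+1$ constraints, and hence $m\le n(D+1)$.

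\subsection{Dependency graph and \texorpdfstring{$2$}{2}-trees}
Distances between constraints are measured in the \emph{dependency graph} on $\cC$, in which two constraints are adjacent if they share a variable. For $T\subseteq\cC$, let $N_i(T)$ be the set of constraints at distance at most $i$ from $T$. Then
\[
|N_1(T)|\le(D+1)|T|\qquad\text{and}\qquad |N_2(T)|\le(D^2+1)|T|.
\]
A \emph{$2$-tree} is a set of pairwise variable-disjoint constraints that becomes connected when its pairs at distance $2$ are joined. The following count is standard; see~\cite{Alo91,BCKL13}.

\begin{lemma}\label{lem:trees}
For $t\ge2$, a given constraint lies in at most $(\e D^2)^{t-1}$ $2$-trees of size $t$.
\end{lemma}
\begin{proof}
For each constraint, number the at most $D^2$ constraints at distance $2$ from it. Search the $2$-tree breadth-first from the given constraint, and record $(i,j)$ whenever the $i$-th element visited discovers a new element as its number $j$. The last element discovers nothing. The record is thus a subset of $[t-1]\times[D^2]$ of size $t-1$, and it determines the $2$-tree. There are $\binom{(t-1)D^2}{t-1}\le(\e D^2)^{t-1}$ such subsets.
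\end{proof}

\subsection{Lov\'asz local lemma}
We need a weak form of the local lemma~\cite{EL75} and of its conditional version~\cite{HSS11}, and we include the usual proof. The hypothesis follows from~\eqref{eq:condition}.

\begin{lemma}\label{lem:lll}
Suppose that $4p(D+1)\le1$, and let $S\subseteq\cC$. Then $\cP[S]>0$. Moreover, for every $T\subseteq\cC$ and every event $A$ determined by the variables in $\vbl(T)$,
\[
\mu_S(A)\le 2^{|T|}\,\cP[A].
\]
In particular, $\mu_S(c)\ge1-2p\ge\frac12$ for every $c\in\cC$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. Put $S_0=S\setminus N_1(T)$, and add the at most $(D+1)|T|$ constraints of $S\setminus S_0$ to $S_0$ one at a time. Each step starts from a proper subset of $S$, so by induction it multiplies the probability by at least $1-2p$. Since $(1-2p)^{D+1}\ge\frac12$, we get $\cP[S]\ge2^{-|T|}\cP[S_0]$. The case $T=S$ shows that $\cP[S]>0$. Finally, $A$ is independent of $S_0$, so $\cP[A\wedge S]\le\cP[A]\,\cP[S_0]\le2^{|T|}\cP[A]\,\cP[S]$.
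\end{proof}

\section{Swapping two assignments around a \texorpdfstring{$2$}{2}-tree}\label{sec:swap}

In this section and the next, fix a formula $\Phi$ satisfying Condition~\ref{cond:main}, an ordering of $\cC$, and a constraint $c_0\in\cC$. Let $\Omega\subseteq\cQ$ be the set of solutions of $\cC\setminus\{c_0\}$, and let $\mu$ be uniform on $\Omega$. From now on, all $2$-trees contain $c_0$. For a $2$-tree $T$, put
\[
W(T)=\vbl(N_1(T)),\qquad
\Lambda(T)=\vbl(N_2(T)),\qquad
\Omega_T=\{y\in\cQ_{\Lambda(T)}: y\text{ satisfies }N_2(T)\setminus\{c_0\}\}.
\]
We will read the values on $\Lambda(T)$ and swap those on $W(T)$. Note that a constraint outside $N_2(T)$ has no variable in $W(T)$.

\subsection{The involution}

\begin{definition}[threats and the growth rule]\label{def:growth}
A pair $(x,y)$ of assignments, both defined on $\vbl(c)$, \emph{threatens} the constraint $c$ if
\[
\vio{c}_v\in\{x_v,y_v\}\qquad\text{for every }v\in\vbl(c).
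\]
The \emph{growth rule} for $(x,y)$ starts from the set $\{c_0\}$. As long as some threatened constraint lies at distance exactly $2$ from the current set, it adds the first such constraint.

Let $T$ be a $2$-tree, $x\in\Omega$ and $y\in\Omega_T$. The triple $(T,x,y)$ is \emph{reached} if the growth rule for $(x,y)$ passes through the set $T$, and it is \emph{final} if the rule ends at $T$.
\end{definition}

Every set produced by the rule is a $2$-tree. While the current set is contained in $T$, the rule inspects only constraints in $N_2(T)$. So whether a triple is reached, or final, depends only on which constraints of $N_2(T)$ are threatened. In particular, it suffices that $y$ is defined on $\Lambda(T)$.

\begin{lemma}[swap]\label{lem:swap}
Let $(T,x,y)$ be final, and obtain $x',y'$ from $x,y$ by swapping their values on $W(T)$. Then $x'\in\Omega$, $y'\in\Omega_T$, and $(T,x',y')$ is final. Thus $(T,x,y)\mapsto(T,x',y')$ is an involution on the final triples.
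\end{lemma}
\begin{proof}
Consider a constraint $c\ne c_0$.
\begin{itemize}
\item If $c\in N_1(T)$, then all its variables are swapped. Both $x$ and $y$ satisfy $c$, so both $y'$ and $x'$ do.
\item If $c$ is at distance exactly $2$ from $T$, then it is not threatened, because the triple is final. Some variable of $c$ avoids its forbidden value in both $x$ and $y$, so both $x'$ and $y'$ satisfy $c$.
\item If $c\notin N_2(T)$, then none of its variables is swapped, so $x'$ satisfies $c$.
\end{itemize}
Hence $x'\in\Omega$ and $y'\in\Omega_T$. Since $\{x'_v,y'_v\}=\{x_v,y_v\}$ for all $v\in\Lambda(T)$, the two pairs threaten the same constraints of $N_2(T)$. So $(T,x',y')$ is final.
\end{proof}

\subsection{Refutation of large \texorpdfstring{$2$}{2}-trees}
The next estimate, essentially that of~\cite{WY24}, is the only place where $\zeta$ enters. Let $E_T$ be the event that $(x,y)$ threatens every constraint in $T\setminus\{c_0\}$. It depends only on the values of $x$ and $y$ on $\vbl(T)$.

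\begin{lemma}\label{lem:tail}
For every $K\ge2$, summing over the $2$-trees of size $K$,
\[
\sum_{|T|=K}(\cP\otimes\cP)[E_T]\le 8^{1-K}.
\]
\end{lemma}
\begin{proof}
Put $g(q)=\ln(2-1/q)/\ln q$. This function is nonincreasing for $q>1$, because $s\mapsto\ln(2-\e^{-s})$ is concave and vanishes at $0$. Let
\[
\theta=\frac{2}{2+\zeta}=1-g(q_{\min})\ge1-g(2)>\frac13 .
\]
Under $\cP\otimes\cP$, a constraint $c$ is threatened with probability
\[
\prod_{v\in\vbl(c)}\frac{2-1/q_v}{q_v}
=\prod_{v\in\vbl(c)}q_v^{\,g(q_v)-1}
\le\prod_{v\in\vbl(c)}q_v^{-\theta}
\le p^\theta
\le\frac1{8\e(D+1)^2}.
\]
For the last step, raise~\eqref{eq:condition} to the power $\theta$ and use $3\theta>1$. The constraints of a $2$-tree have disjoint variables, so they are threatened independently. Now apply Lemma~\ref{lem:trees}.
\end{proof}

\section{Linear programming from local marginals}\label{sec:lp}

Fix an integer $K\ge5$, and put $\delta=2^{3-K}\le\frac14$.

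\subsection{Setting up the linear program}

\begin{definition}[linear program]\label{def:lp}
The unknowns are probability distributions $\nu_T$ on $\Omega_T$, one for each $2$-tree $T$ with $|T|\le K$. They must satisfy the following linear constraints.
\begin{enumerate}[label=(\Roman*)]
\item\label{lp:consistent} \emph{Consistency.} If $T\subseteq T'$, then $\nu_T$ is the marginal of $\nu_{T'}$ on $\Lambda(T)$.
\item\label{lp:uniform} \emph{Uniformity.} If $y,y'\in\Omega_T$ agree outside $W(T)$, then $\nu_T(y)=\nu_T(y')$.
\item\label{lp:dominated} \emph{Domination.} The marginal of $\nu_T$ on $\vbl(T)$ is pointwise at most $2^{|T|}/|\cQ_{\vbl(T)}|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:feasible}
The program is feasible, and a rational solution can be found deterministically in time
\begin{equation}\label{eq:time}
\poly(n)\cdot\exp\big(O(Kk(D+1)^2\log q_{\max})\big).
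\end{equation}
\end{lemma}
\begin{proof}
Let $\nu_T$ be the marginal of $\mu$ on $\Lambda(T)$. Then \ref{lp:consistent} is clear, and \ref{lp:dominated} is Lemma~\ref{lem:lll}. Two assignments $y,y'$ as in \ref{lp:uniform} have the same completions to elements of $\Omega$, because no constraint outside $N_2(T)$ meets $W(T)$. So \ref{lp:uniform} holds too.

By Lemma~\ref{lem:trees} there are at most $K(\e(D+1)^2)^K$ sets $T$, and they can be listed by adding one constraint at a time. For each of them, $|\cQ_{\Lambda(T)}|\le q_{\max}^{Kk(D^2+1)}$. The program can therefore be written down within time~\eqref{eq:time}. A feasible rational linear program can be solved exactly, in deterministic time polynomial in its encoding length~\cite{Kha80}.
\end{proof}

\subsection{Analysis of the linear program}

Fix \emph{any} solution $(\nu_T)$ of the program, and write $\nu_0=\nu_{\{c_0\}}$. Algorithm~\ref{alg:refresh} follows the growth rule, reveals $y$ only as far as needed, and returns the assignment $x'$ of Lemma~\ref{lem:swap}. Its conditional distributions exist by~\ref{lp:consistent}.

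\begin{algorithm}[ht]
\caption{$\Refresh(x,y)$}\label{alg:refresh}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{$x\in\Omega$, and $y\in\Omega_{\{c_0\}}$ with $\nu_0(y)>0$;}
\Output{an element of $\Omega$, or the failure symbol $\bot$;}
$T\gets\{c_0\}$\;
\While{$(x,y)$ threatens a constraint at distance exactly $2$ from $T$}{
add the first such constraint to $T$\;
extend $y$ to $\Lambda(T)$ by sampling from $\nu_T$ conditioned on the values already in $y$\;
\lIf{$|T|=K$}{\Return $\bot$}
}
\Return $x$ with its values on $W(T)$ replaced by those of $y$\;
\end{algorithm}

The following lemma gives both counting and sampling.

\begin{lemma}[refreshing preserves $\mu$]\label{lem:key}
Let $X\sim\mu$ and $Y\sim\nu_0$ be independent, and let $X'=\Refresh(X,Y)$. Then $\Pr[X'=\bot]\le\delta$, and
\[
\mu(A)-\delta\le\Pr[X'\in A]\le\mu(A)\qquad\text{for every }A\subseteq\Omega.
\]
\end{lemma}
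\begin{proof}
The \emph{states} of a run are the values of $(T,x,y)$ at the start and after each extension of $y$. Every state is a reached triple with $|T|\le K$ and $\nu_T(y)>0$. Conversely, take such a triple. Let $\{c_0\}=T_1\subset\dots\subset T_t=T$ be the sets produced by the growth rule for $(x,y)$, and let $y^i$ be the restriction of $y$ to $\Lambda(T_i)$. The triple occurs as a state exactly when $X=x$ and the successive draws are $y^1,\dots,y^t$. By~\ref{lp:consistent}, this has probability
\begin{equation}\label{eq:weight}
\mu(x)\,\nu_{T_1}(y^1)\prod_{i=2}^t\frac{\nu_{T_i}(y^i)}{\nu_{T_{i-1}}(y^{i-1})}=\mu(x)\,\nu_T(y).
\end{equation}

A failed run ends in a state with $|T|=K$ in which $E_T$ holds. By Lemma~\ref{lem:lll} and~\ref{lp:dominated}, the marginals of $\mu$ and $\nu_T$ on $\vbl(T)$ are each at most $2^K$ times the uniform distribution. So \eqref{eq:weight} and Lemma~\ref{lem:tail} give
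\[
\Pr[X'=\bot]\le\sum_{|T|=K}(\mu\otimes\nu_T)[E_T]\le4^K\cdot8^{1-K}=\delta .
\]

A run succeeds exactly when it arrives at a final triple $(T,x,y)$ with $|T|<K$, and it then returns $x'$. The involution of Lemma~\ref{lem:swap} permutes these triples. It preserves their weights~\eqref{eq:weight}, since $\mu(x')=\mu(x)$ by uniformity of $\mu$ and $\nu_T(y')=\nu_T(y)$ by~\ref{lp:uniform}. Summing over these triples,
\[
\Pr[X'\in A]
=\sum_{(T,x,y):\,x'\in A}\mu(x)\nu_T(y)
=\sum_{(T,x,y):\,x\in A}\mu(x)\nu_T(y)
=\Pr[X\in A,\ X'\ne\bot].
\]
The last probability lies between $\mu(A)-\delta$ and $\mu(A)$.
\end{proof}

\section{Counting and sampling via linear programming}

\subsection{The marginal estimator and the dynamic sampler}
Keep the notation of Section~\ref{sec:lp}. Let $\Omega^+\subseteq\Omega$ be the set of solutions of $\cC$, and put
\[
r=\mu(c_0)=\frac{|\Omega^+|}{|\Omega|},\qquad \hat r=\nu_0(c_0).
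\]
By Lemma~\ref{lem:lll}, $r\ge\frac12$. Our \emph{marginal estimator} is the number $\hat r$. Our \emph{dynamic sampler}, on input $x\in\Omega$, draws $y\sim\nu_0(\cdot\mid c_0)$ and returns $\Refresh(x,y)$.

\begin{lemma}\label{lem:insert}
We have $|\hat r-r|\le\delta$, and in particular $\hat r>0$. The dynamic sampler always returns an element of $\Omega^+\cup\{\bot\}$. If its input has law $\mu$, then its output is within total variation distance $4\delta$ of $\mu_{\cC}$.
\end{lemma}
\begin{proof}
Take $X,Y,X'$ as in Lemma~\ref{lem:key}. A successful run copies the values of $Y$ on $\vbl(c_0)\subseteq W(T)$. Hence
\[
X'\in\Omega^+\iff X'\ne\bot\text{ and }Y\text{ satisfies }c_0 .
\]
It follows that $\Pr[X'\in\Omega^+]$ lies in $[\hat r-\delta,\hat r]$. By Lemma~\ref{lem:key} it also lies in $[r-\delta,r]$, so $|\hat r-r|\le\delta$.

On input $X$, the output of the dynamic sampler has the law of $X'$ conditioned on $Y$ satisfying $c_0$. It therefore lies in $\Omega^+\cup\{\bot\}$, and it lies in a given set $A\subseteq\Omega^+$ with probability
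\[
\frac{\Pr[X'\in A]}{\hat r}
\ge\frac{r\mu_{\cC}(A)-\delta}{r+\delta}
\ge\mu_{\cC}(A)-\frac{2\delta}{r}
\ge\mu_{\cC}(A)-4\delta .
\]
As $\mu_{\cC}$ is supported on $\Omega^+$, this bounds the total variation distance.
\end{proof}

\subsection{Constraint-wise self-reduction}
Write $\cC=\{c_1,\dots,c_m\}$ and $\cC_i=\{c_1,\dots,c_i\}$. Deleting constraints does not increase $p$ or $D$ and does not change $q_{\min}$, so every $(V,\cQ,\cC_i)$ with $i\ge1$ satisfies Condition~\ref{cond:main}. Choose
\[
K=3+\lceil\log_2(8m/\varepsilon)\rceil,\qquad\text{so that}\qquad\delta\le\frac{\varepsilon}{8m}.
\]
For each $i$, solve the linear program for $(V,\cQ,\cC_i)$ with $c_i$ in the role of $c_0$. By Lemma~\ref{lem:feasible} and $m\le n(D+1)$, this takes total time
\[
(n(D+1)/\varepsilon)^{O(k(D+1)^2\log q_{\max})}\le(n/\varepsilon)^{\poly(k,D,\log q_{\max})}.
\]
The remaining work of both algorithms is polynomial in this quantity.

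\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Let $r_i=\mu_{\cC_{i-1}}(c_i)\ge\frac12$, and let $\hat r_i$ be its estimate. We have $Z_\Phi=|\cQ|\prod_i r_i$, and we output $\hat Z=|\cQ|\prod_i\hat r_i$. Lemma~\ref{lem:insert} gives $|\hat r_i/r_i-1|\le2\delta$, so
\[
1-\varepsilon\le(1-2\delta)^m\le\hat Z/Z_\Phi\le(1+2\delta)^m\le\e^{\varepsilon/4}\le1+\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Draw $X_0\sim\cP$. Obtain $X_i$ from $X_{i-1}$ by the $i$-th dynamic sampler, with $X_i=\bot$ if $X_{i-1}=\bot$. Applying the same random map to two laws does not increase their distance, so Lemma~\ref{lem:insert} gives
\[
\dtv(X_i,\mu_{\cC_i})\le\dtv(X_{i-1},\mu_{\cC_{i-1}})+4\delta .
\]
Output $X_m$, or a fixed assignment if $X_m=\bot$. The error is at most $4m\delta\le\varepsilon/2$.

The algorithm makes at most $n+mK$ draws, each from an explicit rational distribution. Using fair bits, each draw can be made with error at most $\varepsilon/(2(n+mK))$ within the stated worst-case time. The total error is then at most $\varepsilon$.
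\end{proof}

\section{Conclusion and open problems}

We have derived the counting and sampling theorems of~\cite{WY24} from one involution and one union bound. The extra exponent $\zeta$ has a single source: a constraint counts as threatened when \emph{any} mixture of $x$ and $y$ violates it, although a swap creates only two mixtures. This generous definition is also what makes the swapped region invariant. Two questions remain.
\begin{itemize}
\item Is there an equally direct involution for arbitrary constraints in the regime $pD^2\lesssim1$ of~\cite{LWYZZ26}?
\item Does every solution of the program in Definition~\ref{def:lp} approximate $\mu(c_0)$ in that regime, with an error exponentially small in $K$?
\end{itemize}

\end{document}
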